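# The special Lagrangian pair of pants via an obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang Li constructed special Lagrangian pairs of pants in $T^*T^n$ in every dimension. We give a short proof of his theorem, including uniform regularity and exponential asymptotics. The submanifold is obtained from the least supersolution of one convex, uniformly elliptic equation above a piecewise affine obstacle. No geometric measure theory is used. The proof also shows that the natural map to the real blow-up of the coamoeba is an analytic diffeomorphism.

## 1. Introduction

### 1.1 The theorem

Let $T^n=(\mathbb R/2\pi\mathbb Z)^n$ and let $(g_{ij})$ be positive definite. Give $T^*T^n$ the Euclidean structure
$$\omega=\sum dx_i\wedge dy_i,\qquad \Omega=\bigwedge_i\big(dx_i+\sqrt{-1}\,g_{ij}dy_j\big).$$
An $n$-dimensional submanifold is *special Lagrangian of phase $\theta$* if $\omega$ and $\operatorname{Im}(e^{-\sqrt{-1}\theta}\Omega)$ vanish on it.

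Let $\Delta=\{x_i\ge0,\ \sum x_i\le\pi\}$, with vertices $p_0=0,p_1,\dots,p_n$. In $T^n$ the simplices $\Delta$ and $-\Delta$ are embedded and meet exactly at their vertices. The *coamoeba* $C_{std}$ is the union of their interiors and these vertices. Its *real blow-up* $\widetilde C_{std}$ replaces each vertex by the set of lines through it that enter $\operatorname{int}\Delta$. The *tropical hypersurface* $\Gamma_{std}$ is the non-smooth locus of $\max(0,y_1,\dots,y_n)$.

The facet $E$ opposite $p_k$ spans a translated subtorus $T_E$, which carries the induced metric. Let $L_E\subset T^*T_E$ be the pair of pants constructed below in dimension $n-1$; for $n=2$ it is the zero section. Put
$$L_E\times\mathbb R=\{(x,y):x\in T_E,\ (x,y|_{T_E})\in L_E\},\qquad \rho_k(y)=\max_{j\ne k}\,(p_j-p_k)\cdot y .$$

**Theorem.** *For every $n\ge2$ and every $g$ there is a special Lagrangian $L\subset T^*T^n$ of phase $(n-1)\pi/2$ with the following properties.*

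1. *$L$ is a properly embedded real analytic submanifold without boundary.*
2. *Its projection to $T^n$ is $C_{std}$.*
3. *Over $\operatorname{int}(\Delta\cup-\Delta)$ it is the graph of the gradient of a function $u$. Over each vertex it is a real analytic hypersurface of the cotangent fibre that bounds a convex set and has positive principal curvatures.*
4. *The projection lifts to a real analytic diffeomorphism $L\to\widetilde C_{std}$.*
5. *The projection of $L$ to $\mathbb R^n_y$ lies within bounded distance of $\Gamma_{std}$.*
6. *In an ambient ball of fixed radius about any of its points, $L$ is a graph over an $n$-plane, with $C^m$ norm at most $C_m$ for every $m$.*
7. *For each $k$ there is a normal vector field $\mathbf n$ on $(L_E\times\mathbb R)\cap\{\rho_k>C\}$ whose graph lies in $L$ and contains $L\cap\{\rho_k>C+1\}$. It satisfies $|\nabla^m\mathbf n|\le C_m\exp(-c\rho_k)$ for every $m\geq 0$.*

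*The constants depend only on $n$ and $g$, and $C_m$ also on $m$.*

We have $\rho_k\ge-\pi y_k$ for $k\ge1$, and $\rho_0\ge\frac\pi n\sum y_i$. So (7) applies whenever one of $y_1,\dots,y_n,-\sum y_i$ is sufficiently negative. These regions cover the complement of a compact set.

### 1.2 Previous work and what is new

For $n=2$, $L$ is a hyperkähler rotation of $\{z_1+z_2=1\}\subset(\mathbb C^*)^2$. Matessi [Ma] constructed Lagrangian pairs of pants by doubling a gradient graph over a simplex. Li [Li, Theorems 1.1 and 1.2] proved the theorem above, with a real analytic homeomorphism in (4) and without the curvature assertion in (3). I know of no other proof for general $n$.

The main contribution here is a simpler proof. It uses no result from [Li].

| Step | In [Li] | Here |
|---|---|---|
| Existence | Inductive Dirichlet problems, barriers for faces of every dimension, interior Hessian estimates for the special Lagrangian equation | One Perron envelope, one barrier built from a quadratic, Evans–Krylov |
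| Gradient blow-up at faces | A multi-parameter sliding barrier | The strong maximum principle |
| Smoothness over vertices | Integral currents, tangent cones, a varifold maximum principle, the theorems of Almgren and Allard | An oscillation lemma and odd reflection |
| Uniform regularity | Induction, asymptotics and Allard's theorem | The same oscillation lemma |
| Exponential decay | Charts along all faces, Savin's perturbation theorem, an iteration near the vertices | A radial barrier and interpolation |

We also obtain positive curvature in (3), and hence the diffeomorphism in (4). This was left as a conditional remark at the end of [Li, §3.4].

Several ideas are borrowed. The doubling comes from [Ma, Li]. Rotating a gradient graph to get a convex, uniformly elliptic equation is Yuan's method [Y]. For its Legendre transform form, and the maximum principle for the rotated Hessian, see [CSY, MS]. Obstacle problems dual to singular Monge–Ampère solutions appear in [S, Mo]. Section 4 adapts classical free boundary arguments [AC, C], and the chart in Section 5 is a partial Legendre transform as in [KN].

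### 1.3 Standard tools

Besides elementary convex analysis, we use the following facts.

* **Perron's method** [CIL, §4]. Let $G$ be uniformly elliptic and $\psi$ continuous. If the infimum $v$ of the continuous viscosity supersolutions of $G(D^2\varphi)=0$ above $\psi$ is finite and continuous, then it is a supersolution, and it is a solution on $\{v>\psi\}$.
* **Evans–Krylov** [CC, Theorem 6.6]. If $G$ is also convex, a viscosity solution in $B_1$ satisfies $\|v\|_{C^{2,\gamma}(B_{1/2})}\le C(\sup|v|+|G(0)|)$ for some $\gamma>0$.
* **Higher regularity** [GT, Chapters 6 and 17], [Mor]. A $C^{2,\gamma}$ solution of an analytic elliptic equation $F(D^2v)=\text{const}$ is analytic. Its derivatives of order at least two are bounded in the interior in terms of $\|D^2v\|_{C^\gamma}$.
* **Linear theory** [GT, Chapters 3, 6 and 9]. For uniformly elliptic operators $a^{ij}\partial_{ij}$ we use the weak and strong maximum principles, Hopf's lemma, and the interior Harnack and Schauder estimates.

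## 2. The equation

Replace $(x,y)$ by $(g^{-1/2}x,g^{1/2}y)$. The Euclidean structure becomes standard, up to a positive factor in $\Omega$, and $\Delta$ becomes a general Euclidean simplex. The period lattice is generated by the vectors $2(p_i-p_j)$. The reflection of the torus is $x\mapsto2p_i-x$ for any $i$, so all vertices play the same role. In Sections 2 and 3 we allow $n=1$.

Fix $0<\alpha<\pi/(2n)$ and put $\tau=\tan\alpha$. Positive constants $c,C$ depend only on $\Delta$ and $\alpha$. We show in Section 6 that $L$ does not depend on $\alpha$.

We will describe the graph $y=Du(x)$ in the coordinate $z=x+\tau y$, as $x=Dv(z)$. An eigenvalue $t$ of $D^2v$ then corresponds to the eigenvalue $(1-t)/(\tau t)$ of $D^2u$. With $\operatorname{arccot}$ taking values in $(0,\pi)$, define
$$f(t)=\operatorname{arccot}\big(\tau^{-1}-(\tau+\tau^{-1})t\big)-\alpha,\qquad F(M)=\operatorname{tr}f(M)$$
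for symmetric matrices $M$. Then
$$f'>0,\qquad f(0)=0,\qquad f(1)=\frac\pi2,\qquad \cot f(t)=\frac{1-t}{\tau t}\quad(0<t\le1).\tag{2.1}$$
Our equation is $D^2v\in\Sigma$, where
$$\Sigma=\{M\ge0:F(M)=\pi/2\}.$$
If $M\ge0$ and $F(M)\le\pi/2$, then $M\le I$. So $\Sigma$ is compact. Define $\kappa>0$ by $f(\kappa)=\pi/(2n)$. Then $\kappa I\in\Sigma$, and $\operatorname{tr}M\ge\kappa$ on $\Sigma$.

**Lemma 1** (Yuan [Y]). *The set $\{F\le\pi/2\}$ is convex.*

*Proof.* We show by induction that $D_m=\{a\in\mathbb R^m:\sum\operatorname{arccot}a_j<\pi\}$ is convex and that $\chi_m=\cot\sum\operatorname{arccot}a_j$ is concave on it (compare [T]). This is clear for $m=1$. For the inductive step,
$$D_{m+1}=\{(a,b):a\in D_m,\ \chi_m(a)+b>0\},\qquad \chi_{m+1}(a,b)=J(\chi_m(a),b),$$
where
$$J(t,b)=\frac{tb-1}{t+b}=t-\frac{1+t^2}{t+b}.$$
On $\{t+b>0\}$ the function $J$ is concave and increasing in each variable, which completes the induction.

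Since $\pi/2+n\alpha<\pi$, the permutation-invariant set $\{\lambda:\sum f(\lambda_j)\le\pi/2\}$ is convex. To pass to matrices, diagonalise a given convex combination. Then use that the diagonal of each summand is a convex combination of permutations of its eigenvalues. ∎

Define
$$G(M)=\max_{P\in\Sigma}\operatorname{tr}\big(f'(P)(M-P)\big).$$
This operator is convex and uniformly elliptic. The gradient of $F$ at $P$ is $f'(P)$, so Lemma 1 gives $G=0$ on $\Sigma$. For $M\ge0$ with $M\neq0$, both $G(tM)$ and $F(tM)-\pi/2$ are strictly increasing in $t\ge0$, and they vanish at the same $t$. Hence
$$G(M)\text{ and }F(M)-\pi/2\text{ have the same sign for all }M\ge0.\tag{2.2}$$

A *supersolution* will mean a continuous function $\varphi$ on $\mathbb R^n$ with $G(D^2\varphi)\le0$ in the viscosity sense. Equivalently, for each $P\in\Sigma$, the function $\varphi-\frac12Pz\cdot z$ is superharmonic for the constant coefficient operator $\operatorname{tr}(f'(P)D^2)$. So supersolutions are preserved by translations, convex combinations, mollification and locally uniform limits. By (2.2), a convex function is a supersolution exactly when its mollifications satisfy $F(D^2\varphi)\le\pi/2$.

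## 3. The construction

Put
$$\ell_i(z)=p_i\cdot z-\tfrac12|p_i|^2,\qquad\psi=\max_i\ell_i,$$
and define
$$\boxed{\,v=\inf\{\varphi:\ \varphi\text{ is a supersolution and }\varphi\ge\psi\}.\,}$$
Let $K_i=\{v=\ell_i\}$ be the contact sets, and let $U=\{v>\psi\}$ be the complement of their union.

Write $\sigma(h)=\max_ip_i\cdot h$, and let $N_i=\{h:\sigma(h)=p_i\cdot h\}$ be the normal cone of $\Delta$ at $p_i$. These cones cover $\mathbb R^n$, and $\Gamma_{std}=\bigcup\partial N_i$. If $o$ is the circumcentre of $\Delta$, then $\{\psi=\ell_i\}=o+N_i$.

**Proposition 2.**

(a) *The function $v$ is a convex supersolution. Its gradient is $1$-Lipschitz and takes values in $\Delta$.*

(b) *The sets $K_i$ are closed, convex and nonempty, $Dv=p_i$ on $K_i$, and*
$$K_i+N_i\subset K_i\subset o+N_i.$$
*The set $U$ is connected and lies within bounded distance of $\Gamma_{std}$.*

(c) *On $U$ the function $v$ is analytic, $D^2v\in\Sigma$, and*
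$$|D^mv(z)|\le C_m\operatorname{dist}(z,\partial U)^{2-m}\qquad(m\ge2).\tag{3.1}$$

*Proof.* Let $q$ be the quadratic polynomial with $D^2q=\kappa^{-1}I$ and $q(p_i)=\frac12|p_i|^2$ for all $i$. The function
$$\bar v(z)=\max_{x\in\Delta}\,(x\cdot z-q(x))$$
satisfies $0\le D^2\bar v\le\kappa I$, so it is a supersolution. Also $\bar v\ge\psi$, and $\bar v=\ell_i$ at the point $Dq(p_i)$. Thus $v$ is finite and each $K_i$ is nonempty.

(a) If $\varphi$ is a competitor in the definition of $v$, so is $\varphi(\cdot-h)+\sigma(h)$. Therefore
$$v(z+h)\le v(z)+\sigma(h).\tag{3.2}$$
So $v$ is Lipschitz, and Perron's method applies.

Since $\psi$ is convex, $\frac12\big(v(\cdot+h)+v(\cdot-h)\big)$ is a competitor. It is therefore at least $v$, which says that $v$ is convex. The mollifications of $v$ now have nonnegative Hessian with $F\le\pi/2$, so $0\le D^2v\le I$. Finally, (3.2) gives $Dv\in\Delta$.

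(b) The set $K_i$ is the minimum set of the convex $C^1$ function $v-\ell_i$. So it is closed and convex, and $Dv=p_i$ on it. In particular the $K_i$ are disjoint. The first inclusion follows from (3.2), and the second from $v\ge\psi$. As $K_i$ contains a translate of $N_i$, the set $U$ lies within bounded distance of $\bigcup\partial N_i$.

The point $o$ lies in $U$, since otherwise it would lie in every $K_i$. Suppose that $z\in o+N_i$ and that the segment $[o,z]$ contains a contact point $z_1$. Then $z_1\in K_i$, so $z\in z_1+N_i\subset K_i$. Thus $U$ is star-shaped about $o$.

(c) On $U$ we have $G(D^2v)=0$. Evans–Krylov gives $v\in C^{2,\gamma}_{loc}(U)$, and (2.2) gives $D^2v\in\Sigma$. Now apply higher regularity to $F(D^2v)=\pi/2$. For (3.1), subtract the tangent plane at $z$, rescale quadratically, and use $0\le D^2v\le I$. ∎

The linearised operator $\mathcal A=\operatorname{tr}\big(f'(D^2v)D^2\big)$ is uniformly elliptic on $U$. Subscripts that are vectors denote directional derivatives. For every constant vector $a$,
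$$\mathcal Av\ge c>0,\qquad \mathcal Av_a=0,\qquad\mathcal Av_{aa}\le0.\tag{3.3}$$
The first inequality follows from $D^2v\geq0$ and $\operatorname{tr}D^2v\ge\kappa$. For the other two statements, fix $z\in U$. Since $G=0$ on $\Sigma$, the function $\zeta\mapsto\operatorname{tr}\big(f'(D^2v(z))D^2v(\zeta)\big)$ on $U$ has a maximum at $\zeta=z$. Differentiate it once and twice there.

**Proposition 3.** *We have $D^2v>0$ on $U$, and $Dv:U\to\operatorname{int}\Delta$ is a diffeomorphism.*

*Proof.* For $x\in\operatorname{int}\Delta$, the function $v(z)-x\cdot z\ge\psi(z)-x\cdot z$ tends to $+\infty$ at infinity, so it has a critical point. That point lies in no $K_i$. Hence $Dv(U)\supset\operatorname{int}\Delta$.

Each barycentric coordinate of $Dv$ is thus a nonnegative, nonzero solution of $\mathcal Ah=0$ on the connected set $U$. By the strong maximum principle it is positive. So $Dv(U)=\operatorname{int}\Delta$.

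Similarly, for $a\neq0$, the function $v_{aa}\geq0$ is either positive or identically zero on $U$. In the second case $D^2v\,a=0$, so $a\cdot Dv$ is constant on $U$, which is impossible. Thus $D^2v>0$. The fibres of $Dv$ over $\operatorname{int}\Delta$ are convex and discrete, so they are points. ∎

Let $v^*$ be the Legendre transform of $v$. Define
$$u=\tau^{-1}\big(v^*-\tfrac12|x|^2\big)\ \text{ on }\Delta,\qquad \iota(z)=\Big(Dv(z),\ \frac{z-Dv(z)}\tau\Big)=(x,y).$$
Since $v\ge\ell_i$ with equality somewhere, $u(p_i)=0$. A finite, lower semicontinuous convex function on a simplex is continuous [R, Theorem 10.2], so $u\in C(\Delta)$. By Proposition 3 and (2.1), $\iota(U)$ is the graph of $Du$ over $\operatorname{int}\Delta$, and there
$$\operatorname{tr}\arctan D^2u=\frac{n\pi}2-F(D^2v)=\frac{(n-1)\pi}2.\tag{3.4}$$
For $n=1$ this gives $u=0$. For $n\ge2$ it gives $D^2u>0$.

Let $L^+=\iota(\overline U)$. Let $L^-$ be its image under $(x,y)\mapsto(-x,y)$, and set
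$$L=L^+\cup L^-\subset T^*T^n.$$
Since $z=x+\tau y$, the map $\iota$ is proper. So $L^+$ is the closure of the graph of $Du$, and $L$ is closed. Over $-\operatorname{int}\Delta$, $L$ is the gradient graph of $-u(-x)$, whose phase $-(n-1)\pi/2$ agrees with (3.4) modulo $\pi$. Thus $L$ is special Lagrangian away from the vertex fibres.

As $\partial U=\bigcup\partial K_i$, the fibre over $p_i$ is the boundary of the convex set $(K_i-p_i)/\tau$. This proves **(2)**, and Proposition 2(b) gives **(5)**.

## 4. The Hessian near a contact set

From now on $n\ge2$. Translating $\Delta$ translates $x$ and $z$ and leaves $y$ unchanged. So it suffices to study one vertex $p_0=0$. Then $v\ge0$ and $K:=K_0=\{v=0\}$.

Choose a unit vector $e$ and $c_0>0$ with $e\cdot x\ge c_0|x|$ on $\Delta$. Put
$$s=e\cdot Dv,\qquad d=\operatorname{dist}(\cdot,K),\qquad r_0=\min(1,|p_1|,\dots,|p_n|).$$
By Proposition 2 we have $|Dv|\le d$ and $v\le d^2/2$. In particular $\{0<d<r_0\}\subset U$.

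**Lemma 4.** *For $z\notin\operatorname{int}K$ and $t\ge0$,*
$$d(z+te)\ge d(z)+c_0t,\qquad c\min(d(z),1)\le s(z)\le d(z).$$

*Proof.* Since $K+N_0\subset K$, every outer normal to $K$ lies in the cone generated by $\Delta$. So $\partial_ed\ge c_0$ outside $K$, which gives the first inequality.

The bound $s\leq d$ is known, and the lower bound on $s$ is clear on the contact sets. Let $z\in U$ and $r=\operatorname{dist}(z,\partial U)$. Since $\operatorname{tr}D^2v\ge\kappa$, the divergence theorem gives $\sup_{B_{r/2}(z)}|Dv|\ge\kappa r/(2n)$. As $s\ge c_0|Dv|$ and $\mathcal As=0$, Harnack's inequality gives $s(z)\ge cr$.

If $r=d(z)$ we are done. Otherwise $z$ is at distance $r$ from some $K_j$ with $j\ne0$. Then $s(z)\ge\max(cr,\ e\cdot p_j-r)$, which is bounded below. ∎

On $U$ define
$$\xi=Dv/s,\qquad\nu=\xi/|\xi|.$$
Note that $1\le|\xi|\le1/c_0$.

**Lemma 5.** *There is $\gamma\in(0,1)$ such that, for all $z_0\in\partial K$ and $r\le r_0$, the oscillation of $\xi$ on $B_r(z_0)\setminus K$ is at most $Cr^\gamma$.*

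*Proof.* Put $R_1=3/c_0$ and $R=R_1+3$. We claim that there is $\delta>0$ with the following property.

> If $Rr\le r_0$, and $\mathcal Ah=0$ and $0\le h\le s$ on $B_{Rr}(z_0)\setminus K$, then one of $h$ and $s-h$ is at least $\delta s$ throughout $B_r(z_0)\setminus K$.

Granting this, let $m_-<m_+$ be the infimum and supremum of $a\cdot\xi$ on $B_{Rr}(z_0)\setminus K$. Apply the claim to $h=(v_a-m_-s)/(m_+-m_-)$. The oscillation of $a\cdot\xi$ drops by the factor $1-\delta$ on the smaller ball, and iteration proves the lemma.

To prove the claim, replace $v$ by $r^{-2}v(z_0+r\,\cdot)$ and $h$ by $r^{-1}h(z_0+r\,\cdot)$, so that $z_0=0$ and $r=1$. This preserves (3.3) and the bounds $v\le d^2/2$ and $cd\le s\le d$ on $B_R$. Using (3.3), fix $\eta\in(0,1)$ so small that $\eta^2\mathcal A|z|^2\le\mathcal Av$.

The point $z_*=R_1e$ has $d(z_*)\ge3$. Exchanging $h$ and $s-h$ if necessary, assume $h(z_*)\ge s(z_*)/2\ge c$. Let $z\in\overline B_2$ with $d(z)\ge\eta$. By Lemma 4, the broken line from $z$ to $z+R_1e$ to $z_*$ stays in $\overline B_{R-1}\cap\{d\ge\eta\}$. Harnack's inequality along it gives $h(z)\ge c_1$ for a fixed $c_1>0$.

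Set $A=2/c_1$, $\delta=\eta^2/(4A)$, and
$$H=A(h-\delta s)-v.$$
On $\overline B_2\setminus K$ we have $v\le2$ and $s\le2$. Hence $Ah-v\ge0$ where $d\ge\eta$, and $Ah-v\ge-\eta^2/2$ where $d\le\eta$. It follows that $H\ge-\eta^2$ on $\overline B_2\setminus K$.

Now fix $z_1\in B_1\setminus K$ and put $\widetilde H=H+\eta^2|z-z_1|^2$. Then $\mathcal A\widetilde H\le0$ on $B_1(z_1)\setminus K$. Also $\widetilde H\geq0$ on the boundary of this set, since $H\geq-\eta^2$ and $H$ tends to $0$ at $\partial K$. By the maximum principle $H(z_1)\ge0$, and so $h(z_1)\ge\delta s(z_1)$. ∎

In particular, $\xi$ and $\nu$ extend continuously to $\partial K$.

**Proposition 6.** *On $\{0<d<r_0/2\}$,*
$$|D^2v-\nu\otimes\nu|\le Cd^\gamma,\qquad|D^3v|\le Cd^{\gamma-1}.$$

*Proof.* Fix such a point $z$, and write $d=d(z)$ and $\nu=\nu(z)$. For a unit vector $a\perp\nu$, Lemma 5 gives
$$|v_a|=s\,|a\cdot(\xi-\xi(z))|\le Cd^{1+\gamma}\quad\text{on }B_d(z).$$
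By (3.1), the coefficients of $\mathcal A$ have gradient at most $C/d$ on $B_{d/2}(z)$. The interior Schauder estimate for $\mathcal Av_a=0$ therefore gives
$$|Dv_a(z)|\le Cd^\gamma,\qquad|D^2v_a(z)|\le Cd^{\gamma-1}.$$
Only $v_{\nu\nu}$ and $v_{\nu\nu\nu}$ remain. The equation $F(D^2v)=\pi/2$ gives $f(v_{\nu\nu})=f(1)+O(d^\gamma)$, so $v_{\nu\nu}=1+O(d^\gamma)$. The equation $\mathcal Av_\nu=0$ bounds $v_{\nu\nu\nu}$ by the other third derivatives. ∎

These estimates are uniform along the whole of the noncompact set $\partial K$.

## 5. Reflection across the vertex fibre

Write $x=(x',s)$ and $y=(y',y_n)$ in the splitting $e^\perp\oplus\mathbb Re$.

**Proposition 7.** *There are $t_1>0$ and an analytic function $W(y',s)$ on $e^\perp\times(-t_1,t_1)$ such that, over a neighbourhood of the vertex, $L$ is given by*
$$x'=D_{y'}W,\qquad y_n=-W_s.\tag{5.1}$$
*The function $W$ is odd in $s$, and each of its derivatives of order at least two is bounded.*

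*Proof.* Take $t_0$ small. By Lemma 4, Proposition 6 applies on $V=\{z:0<s(z)<t_0\}$, and $d$ is comparable to $s$ there. We first show that $\Phi(z)=(y',s)$ is a diffeomorphism from $V$ onto the slab $e^\perp\times(0,t_0)$.

Its differential is
$$D\Phi(a)=\big(\tau^{-1}(a-D^2v\,a)',\ e\cdot D^2v\,a\big).$$
If $D^2v$ is replaced by $\nu\otimes\nu$, a vector in the kernel is orthogonal to $\nu$ and parallel to $e$. It is therefore zero, because $\nu\cdot e\ge c_0$. Such unit vectors $\nu$ form a compact set, so Proposition 6 gives $|(D\Phi)^{-1}|\le C$ for small $t_0$.

Consequently every segment in the slab that starts in $\Phi(V)$ lifts to $V$: a partial lift has finite length, and its limit point still satisfies $0<s<t_0$. So $\Phi$ is onto. Two points with the same image satisfy $(x-\tilde x)\cdot(y-\tilde y)=0$, and they coincide because $D^2u>0$.

Define $W=x'\cdot y'-u(x)$ on the slab. Then $dW=x'\cdot dy'-y_n\,ds$, which is (5.1). The chain rule and Proposition 6 give
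$$|D^2W|\le C,\qquad|D^3W|\le Cs^{\gamma-1}.$$
Hence $D^2W$ is uniformly $C^\gamma$ up to $s=0$. Indeed, to compare two points at a small distance $r$, raise both by $r$ in the $s$ direction and integrate $D^3W$ along the three resulting segments. Taking closures, (5.1) describes $L^+$ for $0\le s<t_0$.

On $s=0$ we have $x=0$, so $W=0$. By Proposition 6 the tangent plane of $L^+$ there is
$$\mathbb R\nu\times\nu^\perp\subset\mathbb R^n_x\times\mathbb R^n_y.\tag{5.2}$$
The vector in this plane with $dy'=0$ and $ds=1$ is $(\xi,0)$. So $W_{ss}=-\partial_sy_n=0$ on $s=0$.

Since $W=W_{ss}=0$ on $s=0$, the odd extension of $W$ is $C^2$, with $D^2W$ uniformly $C^\gamma$ on $|s|\le t_0/2$. For $s\le0$, (5.1) now describes $L^-$.

On the graph (5.1), $\Omega$ restricts to a nonzero real multiple of
$$(\sqrt{-1})^{\,n-1}\det\big(I-\sqrt{-1}\,D^2W\big)\,dy_1\wedge\dots\wedge dy_{n-1}\wedge ds.$$
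So $\operatorname{tr}\arctan D^2W\in\pi\mathbb Z$ for $s\neq0$. By continuity this function is constant on the whole doubled slab. Higher regularity completes the proof, with $t_1=t_0/4$. ∎

**Proof of (1) and (6).** Proposition 7 shows that the closed set $L$ is an embedded analytic special Lagrangian, also at the vertex fibres. This is (1). It also gives (6) at points whose $x$-coordinate is within a small fixed distance $\varepsilon$ of a vertex.

At any other point $\iota(z)\in L^+$ we have $\operatorname{dist}(z,\partial U)\ge\varepsilon$, because $Dv$ is $1$-Lipschitz. A ball of small fixed radius about this point misses $L^-$, because $\Delta$ and $-\Delta$ meet only at the vertices. In that ball $L$ is a graph over the linear coordinate $z=x+\tau y$, and (3.1) bounds its derivatives. The same holds on $L^-$ by symmetry. ∎

**Proof of (3) and (4).** Put $w=W_s(\cdot,0)$. By (5.1), and since $-e\in N_0$,
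$$\tau^{-1}K=\{y_n\le-w(y')\}.$$
So the vertex fibre is analytic. On it, $\xi=\lim x/s=(Dw,1)$. Thus $\nu$ is the outer unit normal of $K$.

The map $(x,y)\mapsto x+\tau y$ is invertible on the plane (5.2). So $z$ is a local coordinate on $L$ along the vertex fibre, and $v|_U$ is smooth up to $\partial K$. Let $a\neq0$ be tangent to $\partial K$ at $z_0$. Then $v_{aa}>0$ and $\mathcal Av_{aa}\le0$ in $U$, while $v_{aa}(z_0)=0$. Since $K$ is convex, $U$ has an interior tangent ball at $z_0$. Hopf's lemma gives $v_{aa\nu}(z_0)>0$. Differentiating $D^2v=\nu\otimes\nu$ along $\partial K$, we obtain
$$a\cdot\partial_a\nu=v_{aa\nu}(z_0)>0.$$
So the principal curvatures are positive, that is, $D^2w>0$. This completes (3).

Let $S$ be the open simplex of those $\xi'\in e^\perp$ for which $(\xi',1)$ is interior to the cone generated by $\Delta$. Near the vertex, $\widetilde C_{std}$ has the chart $(\xi',s)\in S\times(-t_1,t_1)$, with $x=s(\xi',1)$. In this chart the projection is
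$$(y',s)\longmapsto\big(s^{-1}D_{y'}W,\ s\big).$$
As $W$ is odd, this map extends analytically across $s=0$, where it equals $(Dw,0)$. Its differential is invertible there because $D^2w>0$.

The map $Dw$ is injective and open. Its image lies in $\overline S$, and hence in $S$. Conversely, let $\xi'\in S$. The linear function $z\mapsto(\xi',1)\cdot z$ tends to $-\infty$ at infinity in $K\subset o+N_0$, so it attains its maximum on $K$. At a maximum point, $Dw=\xi'$. The lifted projection is therefore a bijective analytic local diffeomorphism, which proves (4). ∎

## 6. The ends

Let $E$ be the facet opposite $p_k$. Move a vertex of $E$ to the origin, and choose new orthonormal coordinates with $E\subset\{x_n=0\}$ and $b:=p_k\cdot e_n>0$. Write $z=(z',z_n)$ and $\rho=\rho_k$. Then
$$\rho(z-te_n)=\rho(z)+bt.\tag{6.1}$$

Apply Section 3 to $E$, with the same $\alpha$. Regard the resulting functions $v_E$ and $\psi_E=\max_{j\ne k}\ell_j$ as functions on $\mathbb R^n$ that do not depend on $z_n$. Put $U_E=\{v_E>\psi_E\}\subset\mathbb R^n$, and define $\iota_E$ from $v_E$ as before. Then $\iota_E(\overline U_E)=L_E^+\times\mathbb R$.

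Since $f(0)=0$, a convex function of $z'$ is a supersolution in $n-1$ variables exactly when it is one in $n$ variables.

**Lemma 8.** *As $z_n\to-\infty$, $v(z',z_n)$ decreases to $v_E(z')$.*

*Proof.* We have $\partial_nv\ge0$ and $v\ge\psi_E$. So the limit $v_\infty(z')$ exists, locally uniformly, and it is a convex supersolution above $\psi_E$. Hence $v_\infty\ge v_E$.

For the reverse inequality, choose $C$ with $\frac\kappa2|z'|^2+C\ge\psi_E$. For $0<\varepsilon<1$, the function
$$\varphi=(1-\varepsilon)v_E+\varepsilon\big(\tfrac\kappa2|z|^2+C\big)$$
is a supersolution above $\psi_E$, and $\varphi-\ell_k$ is bounded below. Since $\ell_k(z+te_n)=\ell_k(z)+bt$, the translate $\varphi(\cdot+te_n)$ lies above both $\psi_E$ and $\ell_k$ for large $t$. It therefore lies above $v$. Thus
$$v_\infty(z')\le v(z',-t)\le\varphi(z',0).$$
Let $\varepsilon\to0$. ∎

Taking Legendre transforms gives $u|_E=u_E$. So $u$ solves the inductive Dirichlet problem of [Li]: equation (3.4), with the lower-dimensional solutions as boundary values, starting from $u=0$ on the edges. By induction and the comparison principle, $u$ and $L$ do not depend on $\alpha$, and $L$ is Li's pair of pants.

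**Lemma 9.** *On $\mathbb R^n$ we have $|Dv-Dv_E|\le C\exp(-c\rho)$.*

*Proof.* The function $h=\partial_nv$ takes values in $[0,b]$, solves $\mathcal Ah=0$ on $U$, and vanishes on $K_j$ for $j\ne k$. Also, $\rho$ is bounded above on $K_k\subset o+N_k$. Put $\mu(t)=\sup_{\{\rho\ge t\}}h$, for $t$ so large that $\{\rho\ge t\}$ misses $K_k$.

Each $K_j$ contains a translate of $N_j$, and these cones cover $\mathbb R^n$. So there is $R>1$ such that every point $z$ is within distance $R$ of the centre $a$ of a unit ball contained in a contact set. Let $\Lambda$ be a Lipschitz constant for $\rho$, and let $z\in U$ satisfy $\rho(z)\ge t+3R\Lambda$. Then $\overline B_{2R}(a)\subset\{\rho\ge t\}$.

For a fixed large $\beta$ we have $\mathcal A|\zeta-a|^{-\beta}\ge0$. Since $h=0$ on $\partial U\cap\overline B_{2R}(a)$, the maximum principle gives
$$h(\zeta)\le\mu(t)\,\frac{1-|\zeta-a|^{-\beta}}{1-(2R)^{-\beta}}\qquad\text{for }\zeta\in U\cap B_{2R}(a).$$
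Taking $\zeta=z$ yields
$$\mu(t+3R\Lambda)\le\frac{1-R^{-\beta}}{1-(2R)^{-\beta}}\,\mu(t).$$
The factor is less than one, so $h\le C\exp(-c\rho)$.

Integrating in $z_n$, with (6.1) and Lemma 8, gives $0\le v-v_E\le C\exp(-c\rho)$. Finally, $v-v_E\ge0$ and $D^2(v-v_E)\le I$ imply $|D(v-v_E)|^2\le2(v-v_E)$. ∎

**Proof of (7).** We work where $\rho$ is large, so that $K_k$ plays no role. Write $\epsilon=\exp(-c\rho(z))$, with $c$ as in Lemma 9. This quantity varies by a bounded factor on unit balls. Also $\rho(z)=\tau\rho(y)+O(1)$, so $\epsilon$ is exponentially small in $\rho(y)$.

We first compare the domains. Since $v\ge v_E$, we have $U_E\subset U$ in this region. Conversely, let $z\in\overline U\setminus U_E$, so that $v_E(z)=\ell_j(z)$ for some $j\ne k$. Lemma 4 at the vertex $p_j$, with its associated vector $e$, gives
$$|Dv(z+te)-p_j|\ge c't\qquad(0\le t\le1).$$
By Lemma 9, $Dv_E(z+te)\ne p_j$ for some $t=O(\epsilon)$. The segment from $z$ to $z+te$ therefore leaves $\{v_E=\ell_j\}$, and so it meets $\overline U_E$.

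The maps $\iota$ and $\iota_E$ are Lipschitz and differ by $O(\epsilon)$. Using also the reflection, we conclude that in this region every point of $L$ is within $O(\epsilon)$ of $M=L_E\times\mathbb R$, and conversely.

It remains to interpolate. Both $L$ and $M$ satisfy (6); for $n=2$, $M$ is a flat cylinder. So the nearest point projection $\Pi$ onto $M$ is defined on a tube of fixed width, with bounded derivatives of all orders. In the charts (6) of $L$, the displacement $Z=\mathrm{id}-\Pi$ is $O(\epsilon)$ and has bounded derivatives of all orders. Hence, on each chart,
$$\|Z\|_{C^m}\le C_m\|Z\|_{C^0}^{1/2}\|Z\|_{C^{2m}}^{1/2}\le C_m'\,\epsilon^{1/2}.$$

Thus $\Pi|_L$ is $C^1$-close to the inclusion. It maps a ball of fixed radius about each point $p\in L$ diffeomorphically onto a set containing a ball of fixed radius about $\Pi(p)$ in $M$. Two points with the same image are $O(\epsilon)$ apart, so they lie in one such ball and coincide. Every point of $M$ with $\rho$ large is within $O(\epsilon)$ of $L$, so it lies in the image.

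The normal field $\mathbf n=Z\circ(\Pi|_L)^{-1}$ therefore has the properties in (7), with a decay rate independent of $m$. This completes the proof of the theorem. ∎

## References

[AC] I. Athanasopoulos and L. Caffarelli, *A theorem of real analysis and its application to free boundary problems*, Comm. Pure Appl. Math. 38 (1985).

[C] L. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998).

[CC] L. Caffarelli and X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[CIL] M. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

[CSY] J. Chen, R. Shankar and Y. Yuan, *Regularity for convex viscosity solutions of special Lagrangian equation*, arXiv:1911.05452.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

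[KN] D. Kinderlehrer and L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977).

[Li] Y. Li, *Special Lagrangian pair of pants*, arXiv:2310.15443. Comparisons and numbering refer to the arXiv text.

[Ma] D. Matessi, *Lagrangian pairs of pants*, Int. Math. Res. Not. 2021, no. 15, 11306–11356.

[Mo] C. Mooney, *Solutions to the Monge–Ampère equation with polyhedral and Y-shaped singularities*, arXiv:2004.06696.

[Mor] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I*, Amer. J. Math. 80 (1958).

[MS] C. Mooney and R. Shankar, *Semi-convex viscosity solutions of the special Lagrangian equation*, arXiv:2510.17202.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[S] O. Savin, *The obstacle problem for Monge–Ampère equation*, Calc. Var. Partial Differential Equations 22 (2005).

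[T] R. Takahashi, *Tan-concavity property for Lagrangian phase operators and applications to the tangent Lagrangian phase flow*, Internat. J. Math. 31 (2020).

[Y] Y. Yuan, *Global solutions to special Lagrangian equations*, Proc. Amer. Math. Soc. 134 (2006), 1355–1358.
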